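\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sw}{\mathcal{S}(\R)}

\begin{document}

\title{Power boundedness of polynomial composition operators on the Schwartz space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fern\'andez, Galbis and Jord\'a: composition with a real polynomial $\varphi$ of degree at least two is power bounded on the Schwartz space exactly when it is mean ergodic, and exactly when $\varphi$ has even degree and no fixed point. The proof uses only elementary calculus and needs no estimate for the derivatives of the iterates of $\varphi$. It also gives the spectrum of these power bounded operators, and it applies to a class of non-polynomial symbols.
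\end{abstract}

\section{Introduction and notation}

This note is about the powers of the composition operator $C_\varphi f=f\circ\varphi$ on the Schwartz space $\Sw$. Galbis and Jord\'a \cite{GJ} determined the \emph{symbols} for $\Sw$, that is, the maps $\varphi:\R\to\R$ for which $C_\varphi$ acts continuously on this space. Every non-constant polynomial is one of them. The dynamics of $C_\varphi$ was then investigated by Fern\'andez, Galbis and Jord\'a \cite{FGJ}.

\par\medskip
A continuous linear operator $T$ on a Fr\'echet space $X$ is \emph{power bounded} when its powers are equicontinuous, and \emph{mean ergodic} when the averages $\frac1n\sum_{m=1}^nT^mx$ converge in $X$ for all $x\in X$. For a polynomial $\varphi$ of degree at least two, \cite[Theorem 3.11]{FGJ} (Theorem 3.7 in the arXiv version) states that $C_\varphi$ has either property if and only if $\varphi$ has even degree and no real fixed point.

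\par\medskip
The hard part is power boundedness. In \cite{FGJ} it is reduced, through a general criterion, to uniform bounds for the derivatives of all the iterates of $\varphi$. These are proved by a double induction with Fa\`a di Bruno's formula, after a lemma on the growth of the iterates. Ariza, Fern\'andez and Galbis \cite[Proposition 2.5 and Theorem 3.3]{AFG} reach such bounds by a different induction, which rests on several combinatorial inequalities and is precise enough for Gelfand--Shilov classes. Asensio, Jord\'a and Kalmes \cite[Theorem 5.10]{AJK}, \cite{AJKe} take the theorem as known and extend it to weighted composition operators.

\par\medskip
In Section 2 we prove the full statement (Theorem \ref{main}) without using any of these results. The simplification comes from estimating before iterating. Lemma \ref{step} shows that a single application of $C_\varphi$ multiplies the pointwise size of a function and its first $k$ derivatives by a scalar factor which vanishes at infinity. For $C_\varphi^n$ we therefore get a product of $n$ such factors along an orbit of $\varphi$. If there is no fixed point, all but a bounded number of the factors are small, so the powers of $C_\varphi$ decay geometrically. This gives power boundedness and mean ergodicity together, and the mean ergodic theorem of \cite{ABR}, used in \cite{FGJ}, is not needed either.

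\par\medskip
The other ingredients are known. Proposition \ref{necessary} is a condensed form of the necessity argument of \cite{FGJ}, in which a cut-off function produces a discontinuous limit; variants appear in \cite{AFG,AJKe}. The positive lower bound for $|\varphi(x)-x|$ is also used in \cite{FGJ}, and products along orbits are the usual way to express the powers of a weighted composition operator (see for instance \cite{AJK}).

\par\medskip
Section 3 contains two by-products. We recover the description of the spectrum in \cite[Theorem 2.5]{FGJ2}, and we extend the theorem to all symbols that grow at least like $|x|^r$ for some $r>1$.

\par\medskip
For a smooth function $f:\R\to\C$ and $k\in\N=\{1,2,\dots\}$ we put
$$
[f]_k(x)=(1+x^2)^k\max_{0\le j\le k}|f^{(j)}(x)|,\qquad \pi_k(f)=\sup_{x\in\R}\,[f]_k(x).
$$
The space $\Sw$ is formed by the functions for which all the norms $\pi_k$ are finite, and these norms define its topology. Polynomials have real coefficients and fixed points are real. We write $\varphi_0(x)=x$ and $\varphi_{n+1}=\varphi\circ\varphi_n$, so that $C_\varphi^nf=f\circ\varphi_n$. The \emph{orbit} of $x\in\R$ is the sequence $(\varphi_n(x))_{n\ge0}$.

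\section{Power boundedness and mean ergodicity}

\subsection{A necessary condition}

Both properties rule out bounded orbits, for the same reason.

\begin{proposition}\label{necessary}
Let $\varphi$ be a polynomial of degree at least two. If $C_\varphi$ is power bounded or mean ergodic, then $\varphi$ has no bounded orbit, and hence no fixed point.
\end{proposition}

\begin{proof}
Choose $R>0$ such that $|\varphi(x)|\ge2|x|$ for $|x|>R$, and $f\in\Sw$ equal to $1$ on $[-R,R]$. Each orbit either stays in $[-R,R]$ or tends to infinity in modulus. Hence the functions $f\circ\varphi_n$, and with them their averages, converge pointwise to the indicator function $\chi_K$ of the set $K\subset[-R,R]$ of points with bounded orbit.

If $C_\varphi$ is mean ergodic, then $\chi_K\in\Sw$. If $C_\varphi$ is power bounded, then $\sup_n\pi_1(f\circ\varphi_n)<\infty$ is a Lipschitz constant for every $f\circ\varphi_n$, and so for $\chi_K$. In both cases $\chi_K$ is continuous, hence constant. Since $K\neq\R$, the set $K$ is empty.
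\end{proof}

\subsection{Characterization for polynomial symbols}

All that we need about derivatives is contained in the following lemma, which involves no iteration. It shows in particular that $C_\varphi$ acts continuously on $\Sw$.

\begin{lem}\label{step}
Let $\varphi$ be a polynomial of degree $d\ge2$ and let $k\in\N$. There is a continuous function $a:\R\to[0,\infty)$, tending to $0$ as $|x|\to\infty$, such that
\begin{equation}\label{eq:step}
[f\circ\varphi]_k(x)\le a(x)\,[f]_k(\varphi(x))\qquad\text{for all } f\in\Sw,\ x\in\R.
\end{equation}
\end{lem}

\begin{proof}
The derivative of $P\cdot(g\circ\varphi)$ is $P'\cdot(g\circ\varphi)+P\varphi'\cdot(g'\circ\varphi)$. Differentiating $f\circ\varphi$ repeatedly, we thus get
$$
(f\circ\varphi)^{(j)}=\sum_{i=0}^jP_{j,i}\cdot(f^{(i)}\circ\varphi),
$$
where the $P_{j,i}$ are polynomials of degree at most $j(d-1)$ which do not depend on $f$. So (\ref{eq:step}) holds with
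$$
a(x)=\frac{(1+x^2)^k}{(1+\varphi(x)^2)^k}\sum_{0\le i\le j\le k}|P_{j,i}(x)|.
$$
As $|x|\to\infty$, the quotient is $O(|x|^{-2k(d-1)})$ and the sum is $O(|x|^{k(d-1)})$. Hence $a(x)\to0$.
\end{proof}

The equivalence of (1), (2) and (3) below is the theorem of Fern\'andez, Galbis and Jord\'a.

\begin{thm}\label{main}
For a polynomial $\varphi$ of degree at least two, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $C_\varphi$ is power bounded on $\Sw$.
\item[(2)] $C_\varphi$ is mean ergodic on $\Sw$.
\item[(3)] $\varphi$ has even degree and no fixed point.
\item[(4)] For every $k\in\N$ and $\varepsilon>0$ there is $C>0$ such that
$$
\pi_k(C_\varphi^nf)\le C\varepsilon^n\pi_k(f)\qquad\text{for all } f\in\Sw,\ n\in\N.
$$
\end{itemize}
\end{thm}

\begin{proof}
$(1)\text{ or }(2)\Rightarrow(3)$. By Proposition \ref{necessary} the polynomial $\varphi(x)-x$ has no real zero. Its degree, which is that of $\varphi$, must then be even.

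\par\medskip
$(3)\Rightarrow(4)$. Fix $k$ and $\varepsilon$, and let $a$ be as in Lemma \ref{step}. Choose $R>0$ and $M\ge1$ such that $a\le\varepsilon$ outside $[-R,R]$ and $a\le M\varepsilon$ everywhere. The polynomial $\varphi(x)-x$ has no real zero, so it has constant sign and $\delta=\inf_{x}|\varphi(x)-x|$ is positive. Every orbit is therefore monotone with steps of length at least $\delta$, and at most $N=1+2R/\delta$ of its terms lie in $[-R,R]$. Applying (\ref{eq:step}) $n$ times we obtain, for all $x\in\R$,
$$
[f\circ\varphi_n]_k(x)\le a(x)\,a(\varphi_1(x))\cdots a(\varphi_{n-1}(x))\,[f]_k(\varphi_n(x))\le M^N\varepsilon^n\,\pi_k(f).
$$

\par\medskip
$(4)\Rightarrow(1)\text{ and }(2)$. Taking $\varepsilon=1/2$, we see that the powers of $C_\varphi$ are equicontinuous and that $C_\varphi^nf\to0$ in $\Sw$ for every $f$. The averages of this sequence then tend to $0$ as well.
\end{proof}

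\section{Spectrum and non-polynomial symbols}

The spectrum $\sigma(C_\varphi)$ consists of the $\lambda\in\C$ for which $\lambda I-C_\varphi$ has no continuous inverse on $\Sw$. Since $\varepsilon$ is arbitrary in condition (4), the next result is now immediate.

\begin{corollary}[{\cite[Theorem 2.5]{FGJ2}}]
If $\varphi$ is a polynomial of degree at least two with no fixed point, then $\sigma(C_\varphi)=\{0\}$.
\end{corollary}

\begin{proof}
For $\lambda\ne0$, condition (4) with $\varepsilon=|\lambda|/2$ shows that $\sum_{n\ge0}\lambda^{-n-1}C_\varphi^n$ defines a continuous operator, which is the inverse of $\lambda I-C_\varphi$. As the degree is even, $\varphi(\R)$ is a half-line, and $C_\varphi$ annihilates the functions supported outside it. Thus $0\in\sigma(C_\varphi)$.
\end{proof}

Section 2 used little about polynomials besides their growth. In the following extension, condition (i) holds for every symbol by \cite[Theorem 2.3]{GJ}, so only (ii) is a restriction.

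\begin{proposition}\label{general}
Let $\varphi:\R\to\R$ be smooth and suppose that
\begin{itemize}
\item[(i)] for each $j\in\N$ there are $C,p>0$ with $|\varphi^{(j)}|\le C(1+\varphi^2)^p$ on $\R$;
\item[(ii)] there is $r>1$ with $|\varphi(x)|\ge|x|^r$ for all large $|x|$.
\end{itemize}
Then power boundedness of $C_\varphi$ and mean ergodicity of $C_\varphi$ are both equivalent to the absence of fixed points of $\varphi$.
\end{proposition}

\begin{proof}
Fix $k\in\N$. The coefficients $P_{j,i}$ in the proof of Lemma \ref{step} are now polynomials in $\varphi',\dots,\varphi^{(k)}$, so (i) gives $\sum|P_{j,i}|\le B(1+\varphi^2)^q$ for some $B,q>0$. Choose an integer $m\ge k$ with $m(1-1/r)>q$, and replace the weight $(1+x^2)^k$ by $(1+x^2)^m$ in the definition of $[f]_k$. The resulting norms still define the topology of $\Sw$, and (\ref{eq:step}) holds with
$$
a(x)=B\,(1+x^2)^m(1+\varphi(x)^2)^{q-m}=O\big(|x|^{2m-2r(m-q)}\big).
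$$
The exponent is negative, so $a$ vanishes at infinity. In particular $\varphi$ is a symbol.

By (ii), $|\varphi(x)|\ge2|x|$ for large $|x|$, which is all that the proof of Proposition \ref{necessary} requires. Conversely, suppose that $\varphi$ has no fixed point. Then $\varphi(x)-x$ has constant sign, and it is bounded away from zero because its modulus tends to infinity with $|x|$. The proofs of $(3)\Rightarrow(4)$ and $(4)\Rightarrow(1),(2)$ in Theorem \ref{main} now apply to the new norms.
\end{proof}

This covers a result stated without proof at the end of Section 3 of the arXiv version of \cite{FGJ}.

\begin{example}
Let $Q$ be a polynomial of even degree which is bounded below and has no fixed point, and let $\varphi=e^Q$. Then $C_\varphi$ is power bounded.
\end{example}

\begin{proof}
Constants have a fixed point, so $Q$ has degree at least two and a positive leading coefficient. Hence $e^Q$ dominates every polynomial as $|x|\to\infty$. This gives (ii), and also (i), since each derivative of $e^Q$ is a polynomial times $e^Q$. Finally $e^{Q(x)}>Q(x)>x$ for all $x$, so Proposition \ref{general} applies.
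\end{proof}

\begin{thebibliography}{9}

\bibitem{ABR} A. A. Albanese, J. Bonet, W. J. Ricker; \emph{Mean ergodic operators in Fr\'echet spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{34} (2009), 401--436.

\bibitem{AFG} H. Ariza, C. Fern\'andez, A. Galbis; \emph{Iterates of composition operators on global spaces of ultradifferentiable functions}, arXiv:2405.17033.

\bibitem{AJK} V. Asensio, E. Jord\'a, T. Kalmes; \emph{Power boundedness and related properties for weighted composition operators on $\mathcal{S}(\R^d)$}, J. Funct. Anal. \textbf{288} (2025), 110745.

\bibitem{AJKe} V. Asensio, E. Jord\'a, T. Kalmes; \emph{Erratum to ``Power boundedness and related properties for weighted composition operators on $\mathcal{S}(\R^d)$''}, arXiv:2611.17382.

\bibitem{FGJ} C. Fern\'andez, A. Galbis, E. Jord\'a; \emph{Dynamics and spectra of composition operators on the Schwartz space}, J. Funct. Anal. \textbf{274} (2018), 3503--3530; arXiv:1707.03627.

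\bibitem{FGJ2} C. Fern\'andez, A. Galbis, E. Jord\'a; \emph{Spectrum of composition operators on $\Sw$ with polynomial symbols}, Adv. Math. \textbf{365} (2020), 107052; arXiv:1810.13208.

\bibitem{GJ} A. Galbis, E. Jord\'a; \emph{Composition operators on the Schwartz space}, Rev. Mat. Iberoam. \textbf{34} (2018), 397--412.

\end{thebibliography}

\end{document}
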